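\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}

\title{{\sc The inverse integrating factor \\ and the return map of a homoclinic loop.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \vspace{-1.5cm}

\begin{abstract}
Garc\'{\i}a, Giacomini and Grau determined the cyclicity of a
homoclinic saddle loop, with return map different from the identity,
from the vanishing multiplicity $m$ of an analytic inverse
integrating factor. Their answer is $2m-1$ or $2m$, depending on the
$m$-th saddle quantity. We give a short proof which needs no analysis
of the inverse integrating factor at the saddle. One quadrature shows
that the return map is a time map of an analytic one--dimensional
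flow. It also follows that every saddle quantity vanishes, so that
the cyclicity is always $2m$.
\end{abstract}
{\small{\noindent {\it AMS Subject Classification:} 37G15, 37G20, 34C05}}

\section{Introduction and statement of the main results \label{sect1}}

Let $\X = P\,\partial_x + Q\,\partial_y$ be the vector field of a
real analytic planar system
\begin{equation}\label{sys}
\dot{x} = P(x,y), \quad \dot{y} = Q(x,y).
\end{equation}

\begin{definition}
A $\mathcal{C}^1$ function $V$ is an inverse integrating factor of
{\rm (\ref{sys})} if it does not vanish identically on any nonempty
open set and $\X V = V \, {\rm div}\, \X$.
\end{definition}

Such a function vanishes on the limit cycles in its domain
\cite{GLV}. If it is analytic, it also vanishes on the compact
polycycles whose return map is not the identity \cite{GS}.
Garc\'{\i}a, Giacomini and Grau \cite{GGG} showed that the order of
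this vanishing governs the bifurcation of limit cycles; see
\cite{GG} for a survey. Our aim is to give a simpler proof of their
main results, Theorems 2 and 5 in the arXiv version of \cite{GGG}.

To a transversal section $\Sigma$ with regular parameterization
$\gamma(\sigma)$ we attach the function
\begin{equation}\label{defv}
v(\sigma) \, = \,
\frac{V(\gamma(\sigma))}{\det\big(\X(\gamma(\sigma)),\gamma'(\sigma)\big)} \, .
\end{equation}
The denominator is nonzero by transversality. The first result of
\cite{GGG} can be written as follows.

\begin{theorem}{\sc \cite{GGG}} \label{th-id}
Let $\Pi:\Sigma_1\to\Sigma_2$ be the Poincar\'e map between two
transversal sections. Let $V$ be a $\mathcal{C}^1$ inverse
integrating factor defined near the arcs of orbit which join them,
and let $v_1$, $v_2$ be the corresponding functions {\rm
(\ref{defv})}. Then
\begin{equation}\label{fund}
v_2(\Pi(\sigma)) \, = \, v_1(\sigma)\, \Pi'(\sigma).
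\end{equation}
\end{theorem}

In \cite{GGG} the sections are $s=0$ and $s=L$ in curvilinear
coordinates $(s,n)$. If $J$ is the Jacobian of these coordinates,
the denominator in (\ref{defv}) is $J\dot{s}$. Hence $v_1$ and $v_2$
are the functions $\tilde{V}(0,\cdot)$ and $\tilde{V}(L,\cdot)$ of
that paper.

From now on $V$ and the sections are analytic, and $\sigma=0$ lies on
the orbit under study. The {\em vanishing multiplicity} of $V$ on
this orbit is the order $m \geq 0$ of $V\circ\gamma$, or equivalently
of $v$, at $\sigma=0$. By (\ref{fund}) it does not depend on the
section. It is finite, since otherwise $V$ would vanish on a flow
box.

Let $\Gamma$ be a compact homoclinic loop, made of a hyperbolic
saddle $p_0$ and a regular orbit which tends to $p_0$ as
$t\to\pm\infty$. On a section through a regular point of $\Gamma$,
the return map $\Pi$ is defined and analytic on one side, say for
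small $\sigma>0$, and $\Pi(\sigma)\to0$ as $\sigma\to0^+$. The {\em
cyclicity} of $\Gamma$ is the supremum of the integers $N$ with the
following property: some $\mathcal{C}^\infty$ family $\X_\lambda$
with $\X_0=\X$ has, along a sequence $\lambda_n\to0$, $N$ distinct
limit cycles which tend to $\Gamma$ in the Hausdorff distance.

The first {\em saddle quantity} is $\alpha_1={\rm div}\,\X(p_0)$. If
$\alpha_1=0$, then after a rescaling of time the system has a formal
normal form
\[
\dot{x}=x\Big(1+\sum_{i\geq1}\xi_i(xy)^i\Big), \quad
\dot{y}=-y\Big(1+\sum_{i\geq1}\eta_i(xy)^i\Big),
\]
and the other saddle quantities are $\alpha_{i+1}=\xi_i-\eta_i$.

\begin{theorem} \label{th-loop}
Assume that the return map $\Pi$ of $\Gamma$ is not the identity, and
that system {\rm (\ref{sys})} has an analytic inverse integrating
factor near $\Gamma$, with vanishing multiplicity $m$ on it. Then the
following statements hold.
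\begin{itemize}
\item[{\rm (a)}] $m\geq1$. On any section, $\Pi$ extends to an
analytic diffeomorphism near $\sigma=0$, and
$\Pi(\sigma)=\sigma+\beta\sigma^m+O(\sigma^{m+1})$ with $\beta\neq0$.
\item[{\rm (b)}] All the saddle quantities of $p_0$ vanish.
\item[{\rm (c)}] The cyclicity of $\Gamma$ is exactly $2m$.
\end{itemize}
\end{theorem}

Under the same hypotheses, Theorem 5 of \cite{GGG} asserts that
$m\geq1$, that $\alpha_k=0$ for $k<m$, and that the cyclicity is
$2m-1$ if $\alpha_m\neq0$ and $2m$ if $\alpha_m=0$. Theorem
\ref{th-loop} contains all these assertions. It shows in addition
that the case $\alpha_m\neq0$ never occurs, a fact that we have not
seen stated before.

The proof in \cite{GGG} splits $\Pi$ into a regular transition and a
passage near the saddle. For the first, it compares power series in
(\ref{fund}) and lets the sections tend to $p_0$. For the second, it
factorizes $V$ at $p_0$, compares it with the unique formal inverse
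integrating factor of the normal form, and uses a separate
linearizability criterion when $m=1$. The inequality $m\geq1$ is
taken from \cite{GS}.

We need none of these steps. The orbits with $\sigma>0$ do not meet
the saddle, so (\ref{fund}) holds for the whole return map, and we
just integrate it. The only results that we quote are three classical
facts on saddles, collected in Theorem \ref{th-classical}. They do
not involve integrating factors, and all three are also used in
\cite{GGG}.

Several ideas in the argument have precedents. The variables in
(\ref{fund}) are already separated in \cite{GGG}, to obtain implicit
formulas for the return map of a limit cycle. For limit cycles, the
relation between inverse integrating factors and the embedding of the
return map in a flow appears in the work of Enciso and Peralta-Salas
\cite{EP}. The closest later work is that of Garc\'{\i}a and Gin\'e
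\cite{GaGi} on monodromic singular points. They apply (\ref{fund}) to
a full return map, exclude logarithms from its Dulac expansion by
comparing coefficients, and prove its analyticity when $m=1$ or when
$1/v$ has no residue. Panazzolo, Resman and Teyssier \cite{PRT}
classify the Liouville--integrable saddle loops by complex methods.

Finally, the sharpness of the bound in (c) belongs to the classical
theory of saddle loops \cite{Leontovich,Joyal}, and no argument for it
is given in \cite{GGG}. For completeness we include one, by the usual
method of successive changes of stability.

Section \ref{sect2} contains the proofs. Section \ref{sect3} gives an
example for each value of $m$.

\section{Additional results and proofs \label{sect2}}

{\em Proof of Theorem} \ref{th-id}. Let $\gamma_i$ parameterize
$\Sigma_i$, and let $\Phi(t,\sigma)$ be the solution of (\ref{sys})
with $\Phi(0,\sigma)=\gamma_1(\sigma)$. Both $\X(\Phi)$ and
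$\partial_\sigma\Phi$ solve the variational equation. By Liouville's
formula, $W=\det(\X(\Phi),\partial_\sigma\Phi)$ is a nowhere zero
solution of $\dot{W}=({\rm div}\,\X)(\Phi)\,W$. The function
$V(\Phi)$ solves the same linear equation, so $V(\Phi)/W$ does not
depend on $t$.

At $t=0$ this quotient is $v_1(\sigma)$. Let $\tau(\sigma)$ be the
time of arrival at $\Sigma_2$. Differentiating
$\Phi(\tau(\sigma),\sigma)=\gamma_2(\Pi(\sigma))$ gives
$\tau'\X+\partial_\sigma\Phi=\Pi'\gamma_2'$. Thus at $t=\tau(\sigma)$
we have $W=\Pi'\det(\X,\gamma_2')$, and the quotient is
$v_2(\Pi(\sigma))/\Pi'(\sigma)$. \bbox

\medskip

The next observation is the key step.

\begin{proposition} \label{prop-flow}
Let $v(\sigma)=\nu\sigma^m+O(\sigma^{m+1})$ be analytic at $0$, with
$\nu\neq0$ and $m\geq0$. Let $\Pi$ be a positive $\mathcal{C}^1$
function of small $\sigma>0$ such that $\Pi(0^+)=0$ and
$v(\Pi(\sigma))=v(\sigma)\Pi'(\sigma)$. Assume that $\Pi$ is not the
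identity on any interval $(0,\delta)$. Then $m\geq1$, and near $0$
the map $\Pi$ is the time--$c$ map of $\dot{u}=v(u)$ for some
$c\neq0$. In particular, it extends to an analytic diffeomorphism near
$0$, and $\Pi(\sigma)=\sigma+\beta\sigma^m+O(\sigma^{m+1})$ with
$\beta\neq0$.
\end{proposition}
{\em Proof.} The function $v$ has no small positive zeros, so for
small $\sigma>0$ we can define
\begin{equation}\label{period}
c \, = \, \int_\sigma^{\Pi(\sigma)}\frac{du}{v(u)} \, .
\end{equation}
The derivative of this integral is $\Pi'/v(\Pi)-1/v=0$, so $c$ is a
constant. It is nonzero because $\Pi$ is not the identity. If $m=0$,
the integral would tend to $0$ with $\sigma$. Hence $m\geq1$.

Formula (\ref{period}) says that the solution of $\dot{u}=v(u)$ with
$u(0)=\sigma$ satisfies $u(c)=\Pi(\sigma)$. Since $v(0)=0$, the
time--$c$ map is an analytic diffeomorphism near $0$ which fixes $0$.
If $m=1$, its derivative at $0$ is ${\rm e}^{c\nu}$, and
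$\beta={\rm e}^{c\nu}-1$. If $m\geq2$, then $u(t)=\sigma+O(\sigma^2)$
uniformly for $t$ between $0$ and $c$. Therefore
\[
\Pi(\sigma)-\sigma=\int_0^c v(u(t))\,dt=c\nu\,\sigma^m+O(\sigma^{m+1}),
\]
and $\beta=c\nu$. \bbox

\medskip

The proposition applies equally to the return map of a periodic
orbit. It shows that the orbit either lies in a period annulus or is
a limit cycle of multiplicity $m$, which is Theorem 3 of \cite{GGG}.

We now state the classical facts that we use. We write $f\sim g$ when
$f/g\to1$ as $\sigma\to0^+$.

\begin{theorem} \label{th-classical}
Let $\Gamma$ be a compact homoclinic loop of {\rm (\ref{sys})} through
a hyperbolic saddle $p_0$.
\begin{itemize}
\item[{\rm (i)}] {\rm (Dulac \cite{Dulac}; see also \cite{Rbook})}
Let $\Delta$ be the transition map near $p_0$ between suitable
analytically parameterized sections of the stable and the unstable
separatrix. If $\alpha_1\neq0$, then $\Delta(\sigma)\sim C\sigma^r$
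with $r\neq1$. If the first nonzero saddle quantity is $\alpha_k$
with $k\geq2$, then $\Delta(\sigma)-\sigma\sim C\sigma^k\log\sigma$.
In both cases $C\neq0$.
\item[{\rm (ii)}] {\rm (Roussarie \cite{Roussarie})} If $\alpha_1=0$
and $\Pi(\sigma)-\sigma\sim\beta\sigma^k$ with $\beta\neq0$ and
$k\geq1$ an integer, then the cyclicity of $\Gamma$ is at most $2k$.
\item[{\rm (iii)}] {\rm (See Brjuno \cite{Brjuno})} If all the saddle
quantities vanish, then $\X=g\,(x\partial_x-y\partial_y)$ in some
analytic coordinates centered at $p_0$, with $g>0$ analytic.
\end{itemize}
\end{theorem}

\noindent {\em Proof of Theorem} \ref{th-loop}. (a) For small
$\sigma>0$, the arc of orbit from $\sigma$ to $\Pi(\sigma)$ is regular
and lies in the domain of $V$. Theorem \ref{th-id} with
$\Sigma_1=\Sigma_2$ gives $v(\Pi)=v\,\Pi'$. Being analytic for
$\sigma>0$, the map $\Pi$ is not the identity on any interval. So
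Proposition \ref{prop-flow} applies.

(b) On the entrance section of $\Delta$ we have $\Pi=R\circ\Delta$,
where $R$ is the transition along the regular part of $\Gamma$, an
analytic diffeomorphism. By (a), $\Delta=R^{-1}\circ\Pi$ extends to an
analytic diffeomorphism near $0$. This excludes both cases of Theorem
\ref{th-classical}(i).

(c) By (a), (b) and Theorem \ref{th-classical}(ii), the cyclicity is
at most $2m$. The next proposition shows that this value is attained.
\bbox

\begin{proposition} \label{prop-sharp}
If a loop $\Gamma$ satisfies statements {\rm (a)} and {\rm (b)} of
Theorem {\rm \ref{th-loop}}, then its cyclicity is at least $2m$.
\end{proposition}
{\em Proof.} We use the coordinates of Theorem
\ref{th-classical}(iii). After scaling and reflecting them, we may
assume that the chart contains $K=[-1,1]^2$ and that $\Gamma\cap K$
consists of the unit segments of the two positive half--axes. We
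parameterize $\Sigma=\{y=1\}$ and $\Sigma'=\{x=1\}$ by the first
integral $u=xy$. The passage from $\Sigma$ to $\Sigma'$ is then the
identity, so the regular transition from $\Sigma'$ to $\Sigma$ is
$\Pi$ itself.

\smallskip
{\em The family.} For small coefficients $a_j$ and $b_i$, with
$\sum|a_j|\leq1/2$, put
\[
A(u)=\sum_{j=1}^{m}a_ju^{j-1}, \qquad B(z)=\sum_{i=0}^{m-1}b_iz^i .
\]
We perturb $\X$ in two places. In $K$ we add
$g\chi A(u)\,y\partial_y$, where $\chi$ is a smooth function supported
in the interior of $K$, with $0\leq\chi\leq1$ and $\chi=1$ near $p_0$.

Outside $K$ we take a thin flow box around an arc of $\Gamma$. In it
$\X=\partial_s$, and $z$ is the parameter of the point at which the
orbit reaches $\Sigma$. We replace $\partial_s$ by its image under the
diffeomorphism $(s,z)\mapsto(s,z+\psi(s)\kappa(z)B(z))$. Here $\psi$
is smooth, equal to $0$ near the entrance of the box and to $1$ near
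its exit, and $\kappa$ is a cut--off function equal to $1$ near $z=0$.

This defines a $\mathcal{C}^\infty$ family with $2m$ parameters. If
$D$ is the new passage from $\Sigma$ to $\Sigma'$, the new return map
is $({\rm id}+B)\circ\Pi\circ D$. Its displacement is
\begin{equation}\label{disp}
d(\sigma)=\big(D(\sigma)-\sigma\big)
+\big(\Pi(D(\sigma))-D(\sigma)\big)+B\big(\Pi(D(\sigma))\big).
\end{equation}

{\em The passage $D$.} After division by $g$, the equations in $K$
are
\[
\dot{x}=x,\qquad \dot{y}=-y\,(1-\chi A(u)),\qquad \dot{u}=\chi A(u)\,u,
\]
with $|A(u)|\leq1/2$. The orbit of $(\sigma,1)$ therefore stays in $K$
until it reaches $\Sigma'$, at time $T=\log(1/\sigma)$, and along it
$u\leq\sigma{\rm e}^{T/2}=\sigma^{1/2}$. In particular, $d$ is defined
on an interval $(0,\delta)$ independent of the small parameters. Since
$x$ grows and $y$ decays exponentially, the time spent where
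$\chi\neq1$ is bounded, so $\int_0^T\chi\,dt\sim T$.

If $A=0$, then $D$ is the identity. Otherwise let $a_j$ be the first
nonzero coefficient of $A$. If $j=1$, integrating $\dot{u}/u$ gives
$\log(D(\sigma)/\sigma)\sim a_1T$. If $j\geq2$, then
$\dot{u}/u=O(\sigma^{1/2})$, so $u\sim\sigma$ uniformly on $[0,T]$.
Integrating $\dot{u}$ then gives $D(\sigma)-\sigma\sim a_j\sigma^jT$.

\smallskip
{\em The sign of $d$.} We claim that, for fixed parameters and small
$\sigma>0$, $d(\sigma)$ has the sign of the first nonzero entry of the
list
\begin{equation}\label{list}
b_0,\ a_1,\ b_1,\ a_2,\ \ldots,\ b_{m-1},\ a_m,\ \beta .
\end{equation}
If $b_0\neq0$, then $d(0^+)=b_0$. If $b_0=0$ and $a_1\neq0$, then
$({\rm id}+B)\circ\Pi$ fixes $0$ with positive derivative, while
$D(\sigma)/\sigma$ tends to $+\infty$ for $a_1>0$ and to $0$ for
$a_1<0$. So the claim holds in these two cases.

If $b_0=a_1=0$, then $D(\sigma)\sim\sigma$, and the three terms of
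(\ref{disp}) are respectively equivalent to
\[
a_j\sigma^j\log(1/\sigma), \qquad \beta\sigma^m, \qquad
b_i\,\Pi'(0)^i\sigma^i .
\]
Here $a_j$ and $b_i$ are the first nonzero coefficients of $A$ and
$B$, and the corresponding term is absent if the polynomial is zero.
These terms dominate one another in the order (\ref{list}), which
proves the claim.

\smallskip
{\em The cycles.} Fix $\varepsilon\in(0,\delta)$. Start with all the
parameters equal to zero and choose $\sigma_0<\varepsilon$ at which
$d$ has the sign of $\beta$. Now give nonzero values to
$a_m,b_{m-1},\ldots,a_1,b_0$, one at a time and in this order. Each
value has the sign opposite to that of its right neighbor in
(\ref{list}). Its modulus is less than $\varepsilon$, and so small that
the signs of $d$ at the points already chosen are preserved.

By the claim, the $k$-th step provides a point
$\sigma_k\in(0,\sigma_{k-1})$ with $d(\sigma_k)\,d(\sigma_{k-1})<0$.
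After $2m$ steps, $d$ has at least $2m$ zeros in $(0,\varepsilon)$.
The parameter $b_0$ enters (\ref{disp}) as an additive constant. By
Sard's theorem, an arbitrarily small change of $b_0$ makes all the
zeros simple, and it keeps the signs at the points $\sigma_k$.

We obtain $2m$ hyperbolic limit cycles. They cross $K$ inside
$\{0<xy\leq\varepsilon^{1/2}\}$ and then follow the regular part of
$\Gamma$, so they tend to $\Gamma$ as $\varepsilon\to0$. \bbox

\section{Examples \label{sect3}}

The following systems are close to Example 2 of \cite{GGG}. They show
that every $m\geq1$ occurs, and their return maps can be read from
(\ref{period}).

Let $f=y^2-x^2+x^3$ and $\rho=(x-2/3)^2+y^2$, and consider
\[
\dot{x}=\rho f_y-(x-2/3)f^m, \qquad \dot{y}=-\rho f_x-y f^m .
\]
The origin is a hyperbolic saddle. The part of the curve $f=0$ with
$0\leq x\leq1$ is a homoclinic loop $\Gamma$, which turns clockwise
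around $(2/3,0)$. If $\theta$ is the polar angle about this point,
then
\[
\frac{P\,dy-Q\,dx}{\rho f^m}=\frac{df}{f^m}-d\theta .
\]
This form is closed, so $V=\rho f^m$ is an inverse integrating factor,
with vanishing multiplicity $m$ on $\Gamma$.

We parameterize the $x$--axis near $(1,0)$ by $\sigma=-f$. Along the
orbits inside the loop we have $df/f^m=d\theta$, so one turn gives
$\int_\sigma^{\Pi(\sigma)}u^{-m}\,du=(-1)^m2\pi$. Hence
$\Pi(\sigma)={\rm e}^{-2\pi}\sigma$ if $m=1$, and
\[
\Pi(\sigma)=\sigma\left(1-(-1)^m\,2\pi(m-1)\,\sigma^{m-1}\right)^{-1/(m-1)}
\]
if $m\geq2$. By Theorem \ref{th-loop}, the cyclicity of $\Gamma$ is
$2m$, and no saddle quantity has to be computed.

\end{document}
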